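\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\cp}{\overline{\partial}{}}
\newcommand{\ep}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bn}[2]{\|#1\|_{#2,\Gamma}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
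\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Incompressible Limit for a Compressible Liquid with Free Boundary and Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $H^4$ estimates uniform in the sound speed, and of the incompressible limit, stated by Disconzi and Luo for a liquid with free boundary and surface tension. Besides the transport of vorticity, the proof uses two energy identities. One is for four material derivatives. The other is for four derivatives along a family of three tangential vector fields, chosen so that the leading commutators cancel on the boundary when summed over the family. Neither irrotationality nor a Taylor sign condition is assumed, and no paradifferential calculus is used. The data are taken to be well prepared. This hypothesis is absent from the original statement of the estimate, and we show that the estimate is false without it.
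\end{abstract}

\tableofcontents

\section{Introduction}

A compressible liquid with velocity $u$, density $\rho$ and pressure $p=p(\rho)$, occupying a moving region $\DD_t$, satisfies
\begin{equation}\label{EE}
\rho D_tu+\nabla p=0,\qquad D_t\rho+\rho\di u=0\qquad\text{in }\DD_t,
\end{equation}
where $D_t=\p_t+u\cdot\nabla$. The boundary $\Gamma_t=\p\DD_t$ moves with the fluid, and
\begin{equation}\label{BC}
p=\sigma H\qquad\text{on }\Gamma_t.
\end{equation}
Here $\sigma>0$ is fixed, and the mean curvature $H$ is the surface divergence of the outer unit normal $n$. The incompressible problem consists of the same equations with $\rho$ constant and no equation of state.

The problem is to show that solutions exist on a common time interval as the sound speed tends to infinity, and that they converge to the incompressible solution. For $\sigma>0$ it was first treated by Disconzi and Luo \cite{DL}. Our purpose is to give a simpler proof in their setting and at their level of regularity.

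\subsection{The reference domain and Lagrangian variables}

As in \cite{DL}, the initial domain is $\Omega=\mathbb T^2\times(0,1)$, and both components of $\Gamma=\p\Omega$ are free. For short times
\begin{equation}\label{graph}
\DD_t=\{(x',x_3):\ \psi^-(t,x')<x_3<1+\psi^+(t,x')\},\qquad \psi=(\psi^+,\psi^-),\quad \psi(0)=0.
\end{equation}
Let $\eta$ be the flow of $u$, with $\eta(0)=\mathrm{id}$. The Lagrangian unknowns are $(v,q,R)=(u,p,\rho)\circ\eta$. We use them to state results, but we work mostly on $\DD_t$.

\subsection{Background}

On a fixed domain the incompressible limit is classical \cite{Ebin,KM,Schochet}. For a free boundary without surface tension it is due to Lindblad and Luo \cite{LL}. With surface tension and a fixed sound speed, Coutand, Hole and Shkoller \cite{CHS} proved local existence, and Disconzi and Kukavica \cite{DK} gave a priori estimates at lower regularity.

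The argument of \cite{DL} is Lagrangian. It combines twelve types of weighted tangential energies with six wave energies, and requires a long analysis of boundary integrals. The closest later work is that of C.~Luo and J.~Zhang \cite{LZ}, who use graph coordinates and Alinhac's good unknowns for all mixed tangential derivatives of order four. Their basic estimate requires four time derivatives of the velocity to be bounded initially. They lower this number to two by adding a fifth order energy and a paradifferential analysis of the surface. J.~Zhang \cite{Zhang} develops this method for current-vortex sheets and lowers the number to one. These works also treat the limit $\sigma\to0$, which we do not. Recent results at fixed sound speed include \cite{HLW}, on contact angles, and \cite{TLRZ}, where material derivatives, tangential derivatives and curvature are combined in Eulerian variables for $\sigma=0$.

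\subsection{The sound speed}

The equation of state in \cite{DL} is $p=\kappa\gamma^{-1}(\rho^\gamma-\beta^\gamma)$, with $\gamma\ge1$, $\beta>0$ and $\kappa\to\infty$. Dividing $\rho,p,\sigma$ by $\beta$ and replacing $\kappa$ by $\kappa\beta^{\gamma-1}$, we may take $\beta=1$. With $\ep=\kappa^{-1/2}$, the system \eqref{EE} reads
\begin{equation}\label{E}
\rho D_tu+\nabla p=0,\qquad \ep^2bD_tp+\di u=0,\qquad \rho=(1+\gamma\ep^2p)^{1/\gamma},\quad b=(1+\gamma\ep^2p)^{-1}.
\end{equation}
The weight $\mathfrak R_\kappa$ of \cite{DL} is required there to be comparable to $d\rho/dp$, so we take it to be $\ep^2$. (The explicit formula given for it in \cite{DL} has this property only if $\gamma=1$.)

\subsection{The main results}

We write $\|\cdot\|_s$ and $\bn{\cdot}{s}$ for the $H^s$ norms in the interior and on the boundary. We put
\[
u_j=D_t^ju,\qquad p_j=D_t^jp,\qquad n_j=D_t^jn,
\]
and use upper indices for components. At $t=0$ these quantities are computed from the data through the equations. The data are \emph{compatible} if $p_j=\sigma D_t^jH$ on $\Gamma$ at $t=0$ for $0\le j\le3$. The norm that we propagate is
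\begin{equation}\label{M}
\begin{aligned}
\MM&=\|u\|_4+\|p\|_3+\ep\|p\|_4+\ep^{-1}\|\di u\|_2+\bn{\psi}{5}+\WW,\\
\WW&=\ep^3\|\nabla p_3\|_0+\ep^4\|p_4\|_0+\ep^3\bn{n\cdot u_3}{1}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:est}
For each $m>0$ there are $T,\ep_0,M>0$, depending only on $m,\sigma,\gamma$, with the following property. Let $\ep\le\ep_0$, and consider a smooth solution on $[0,T']\subset[0,T]$ with $\MM(0)\le m$. Then on $[0,T']$ the domain has the form \eqref{graph}, $\MM\le M$, and
\begin{equation}\label{Lag}
\|q\|_3+\sum_{j=0}^4\ep^j\|\p_t^j(v,\ep q)\|_{4-j}+\sum_{j=1}^3\ep^{j-1}\|\p_t^j(v,\ep q)\|_{3-j}\le M.
\end{equation}
\end{thm}

The hypothesis holds if $\|u\|_4+\|p\|_4+\ep^{-1}\|\di u\|_3$ and the boundary term in $\WW$ are bounded at $t=0$; see Remark \ref{rmk:prepared}. Thus only one time derivative of the velocity has to be bounded.

The quantity estimated in \cite[Theorem 1.1]{DL} is
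\begin{align*}
\NN={}&\|v\|_4^2+\|\ep^2v_t\|_3^2+\|\ep^2v_{tt}\|_2^2+\|\ep^3v_{ttt}\|_1^2+\|v_t\|_2^2+\|\ep v_{tt}\|_1^2\\
&+\|R\|_4^2+\|R_t\|_3^2+\|\ep R_{tt}\|_2^2+\|\ep^2R_{ttt}\|_1^2+\|R_{tt}\|_1^2+E,
\end{align*}
where $E$ is the sum of the eighteen energies used in their proof. We recall $E$ in Appendix \ref{app} and define there a variant $E^\flat$, in which three of the eighteen are modified.

\begin{cor}\label{cor:DL}
Suppose that $\|v(0)\|_4+\|q(0)\|_4\le m$ and $\NN(0)\le m$, and that $\ep$ is small. Then $\MM(0)\le C(m)$. Moreover, the eleven Sobolev norms in $\NN$ and the energy $E^\flat$ are bounded independently of $\ep$, on a time interval independent of $\ep$.
\end{cor}

\begin{thm}\label{thm:limit}
Consider compatible data with $\MM(0)\le m$ and $u(0)\to\fv_0$ in $L^2(\Omega)$ as $\ep\to0$. Let $(\fu,\fp,\tilde\psi)$ solve the incompressible problem with initial velocity $\fv_0$ and be bounded in $H^4\times H^3\times H^5$, and let $\fv$ be its Lagrangian velocity. Then, for some $T>0$ independent of $\ep$:
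\begin{enumerate}
\item The compressible solution exists on $[0,T]$ for all small $\ep$.
\item $(v,R)\to(\fv,1)$ in $C^0([0,T],H^s(\Omega))$ for every $s<4$, and hence in $C^0([0,T],C^2(\overline\Omega))$.
\end{enumerate}
\end{thm}

No subsequence is extracted. If $\fv_0\in H^{6.5}$, as in \cite{DL}, the incompressible solution has the stated regularity \cite{CS}. The next result shows that every such $\fv_0$ is a limit of admissible data.

\begin{thm}\label{thm:data}
Let $\fv_0\in H^{6.5}(\Omega)$ be divergence free. For small $\ep$ there are compatible data with $\|u(0)-\fv_0\|_5\le C\ep^2$, $\|p(0)\|_5\le C$ and $\MM(0)\le C$.
\end{thm}

\begin{rmk}
Our statements differ from those of \cite{DL} in two respects.

First, \cite[Theorem 1.1]{DL} assumes only that $v(0)$ and $q(0)$ are bounded in $H^4(\Omega)\cap H^4(\Gamma)$. In that form it is false, already at $t=0$ (Proposition \ref{prop:counter}). The bound on $\NN(0)$ that we add is part of its conclusion, so no weaker addition is possible. The limit theorem of \cite{DL} is deduced from that estimate and inherits the hypothesis. We do not prove the limit for unprepared data.

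Second, we bound $E^\flat$ and not $E$. Two of the auxiliary wave energies carry an extra weight in $E^\flat$, and one Lagrangian boundary term is replaced by its intrinsic version. We make no claim about these three terms in their original form. They play no role in the limit.
\end{rmk}

\subsection{On existence of solutions}\label{sec:exist}

We add nothing to the theory at fixed $\ep$. Part 1 of Theorem \ref{thm:limit}, and no other statement, uses the following local existence theorem \cite{CHS}.

\begin{quote}
(LE) Fix $\ep$. Let the initial domain be of class $H^5$. Let the data be compatible and of class $H^4$, with density bounded away from zero, and suppose that
\begin{equation}\label{CHS}
\sum_{j\le4}\|u_j\|_{4-j}+\bn{n\cdot u_3}{1}+\sum_{j\le2}\bn{n\cdot\cp^2u_j}{2.5-j}
\end{equation}
is initially finite. Then a solution exists on some time interval, and \eqref{CHS} stays bounded there.
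\end{quote}

This is proved in \cite{CHS} for bounded domains and $\gamma>1$; see \cite[Theorem 1.1]{LZ} for graph domains and $\gamma\ge1$. We use it on the slab, as \cite{DL} does. We also keep their convention on regularity. ``Smooth'' means regular enough to justify the integrations by parts and the continuity argument, no constant depends on this qualitative regularity, and the a priori estimate is applied to the solutions given by (LE).

\subsection{Strategy and organization of the paper}

The main difficulty is that commuting four tangential derivatives with $\nabla p$ produces $\nabla^4p$, for which we have only the bound $\ep^{-1}$. We use three vector fields $Z_1,Z_2,Z_3$, equal on $\Gamma_t$ to the tangential projections of the coordinate vectors. They can be extended so that the symmetric part of $\nabla Z_a$ is $-n^aS$ on $\Gamma_t$, where $S$ is the second fundamental form. Since $\sum_an^aZ_a=0$ there, the sum of the bad commutators carries a factor of the distance $\ds$ to the boundary. We therefore need only $\ds\,\nabla^4p$, which interior elliptic regularity provides.

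The energy for $D_t^4$ controls $\Delta^2p$ and $\ep^{-1}\nabla\Delta\di u$. Combined with the tangential energy and the vorticity, this gives the $H^4$ norms. The remaining norms come from three Dirichlet problems with small boundary data. Mixed space-time derivatives are read off from the equations, so they need no energies of their own.

Several ingredients are borrowed. Time-differentiated energies for capillary problems appear in \cite{Schweizer,CS,CHS}, the wave equation for the pressure is used in \cite{LL,DL}, and $\WW$ is one of the energies of \cite{DL}. Using the curvature as the boundary unknown follows Shatah and Zeng \cite{SZ}. Our corrected unknowns are versions of Alinhac's good unknown \cite{Alinhac} and of the Lie derivatives used by Lindblad \cite{Lindblad}. The projected coordinate fields and their algebraic identities are familiar from minimal surfaces \cite{Giusti} and stochastic flows \cite{ELL}. We have not seen the extension of Lemma \ref{lem:Z} used for this problem.

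Section \ref{sec:prelim} collects consequences of a bootstrap assumption, and section \ref{sec:energy} contains the two energy estimates. Theorems \ref{thm:est} and \ref{thm:limit} are proved in section \ref{sec:close}, Theorem \ref{thm:data} in section \ref{sec:data}, and Corollary \ref{cor:DL} in Appendix \ref{app}.

\subsection{List of notations}

\begin{itemize}
\item $\cp$ denotes $\p_1$ or $\p_2$, and $\overline\Delta=\p_1^2+\p_2^2$. Norms on $\Gamma_t$ are taken in the coordinates $x'$.
\item $\delta=(\delta_1,\delta_2,\delta_3)=\nabla-n\,\p_n$ is the tangential gradient on $\Gamma_t$. We put $S_{ac}=\delta_an^c$ and $\Delta_\Gamma=\delta_a\delta_a$. Repeated indices are summed from $1$ to $3$.
\item $K$ is the bootstrap constant in \eqref{boot}. Constants $C_0$ depend on $m,\sigma,\gamma$ but not on $K$.
\item $A\lesssim B$ means $A\le C(K)B$, and $f=O_Y(B)$ means $\|f\|_Y\lesssim B$.
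\item $o(1)$ is a quantity bounded by $C(K)(T+\ep)^\theta$ for some $\theta>0$. We always take $T$ and $\ep$ small depending on $K$.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

Until the end of section \ref{sec:cont} we assume that $\MM(0)\le m$ and that, on the time interval considered,
\begin{equation}\label{boot}
\text{\eqref{graph} holds},\qquad |\psi^\pm|\le\tfrac14,\qquad \MM\le K.
\end{equation}
We use the trace theorem and the Sobolev product rules without comment. In the interior these are mainly $H^1\cdot H^1\subset L^2$ and $H^2\cdot H^s\subset H^s$ for $0\le s\le2$. On the boundary they are $H^{1/2}\cdot H^{1/2}\subset L^2$ and $H^{3/2}\cdot H^s\subset H^s$ for $|s|\le3/2$.

Define $X:\Omega\to\DD_t$, and a function $\ds$ comparable to the distance to $\Gamma_t$, by
\[
X(t,y)=\big(y',\,y_3+y_3\psi^++(1-y_3)\psi^-\big),\qquad \ds\circ X=y_3(1-y_3).
\]

\begin{lem}\label{lem:basic}
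The following hold.
\begin{enumerate}
\item $\bn{\p_t\psi}{3.5}+\bn{n}{4}+\bn{S}{3}\lesssim1$ and $\bn{\psi}{4.5}=o(1)$.
\item $\|X-\mathrm{id}\|_5+\|\p_tX\|_3\lesssim1$ and $\|X-\mathrm{id}\|_4+\|\eta-\mathrm{id}\|_4=o(1)$.
\item $\|u\|_3+\|\curl u\|_3\le C_0+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
On each boundary component $\p_t\psi=u\cdot(-\cp\psi,1)$. Integration in time and interpolation give part 1, and with it the bounds for $X$. The bound for $\eta$ follows from $\p_t\eta=u\circ\eta$ and the chain rule.

In the coordinates $X$ we have $D_t=\p_t+B\cdot\nabla_y$, where $B=(\nabla X)^{-1}(u\circ X-\p_tX)$ is bounded in $H^3$. Since $D_tu=-\rho^{-1}\nabla p$ is bounded in $H^2$, so is $\p_t(u\circ X)$. Interpolation gives $\|u\circ X-u(0)\|_3=o(1)$. Finally, $\omega=\curl u$ satisfies $D_t\omega=\omega\cdot\nabla u-\omega\di u$, whence $\frac{d}{dt}\|\omega\|_3^2\lesssim1$.
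\end{proof}

In particular, by perturbation from $\Omega$, we have with an absolute constant $C$
\begin{equation}\label{Dir}
\|f\|_1\le C\big(\|\nabla f\|_0+\bn{f}{-1/2}\big),\qquad
\|f\|_s\le C\big(\|\Delta f\|_{\max(s-2,0)}+\bn{f}{s-1/2}\big),\quad s=1,\dots,4.
\end{equation}

\subsection{Material derivatives}

\begin{lem}\label{lem:time}
We have $\|(u_j,\ep p_j)\|_{4-j}\lesssim\ep^{-j}$ for $0\le j\le4$, and $\|(u_j,\ep p_j)\|_{3-j}\lesssim\ep^{1-j}$ for $1\le j\le3$.
\end{lem}

\begin{proof}
Suppose that $Y$ is bounded in $H^s$, $s\ge2$, that $u$ is among its components, and that
\[
\ep D_tY=\mathbb A(Y)\nabla Y+\mathbb F(Y)
\]
with coefficients smooth uniformly in $\ep$. Since $[D_t,\p_i]=-\p_iu\cdot\nabla$, induction shows that $(\ep D_t)^jY$ is a sum of terms $f(Y)\p^{\alpha_1}Y\cdots\p^{\alpha_l}Y$ with $\sum|\alpha_i|\le j$. It is therefore bounded in $H^{s-j}$ for $j\le s$.

By \eqref{E}, this applies to $U=(u,\ep p)$ with $s=4$. Differentiating the system once, we see that it also applies to $Y=(U,\nabla U,D_tU)$ with $s=2$, because $D_tU=-(\rho^{-1}\nabla p,(\ep b)^{-1}\di u)$ is bounded in $H^2$.
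\end{proof}

\begin{rmk}\label{rmk:prepared}
Suppose that $\|u\|_{s+1}+\|p\|_{s+1}+\ep^{-1}\|\di u\|_s$ is bounded at $t=0$. The same proof then bounds $\ep^{j-1}\|(u_j,\ep p_j)\|_{s+1-j}$ at $t=0$ for $1\le j\le s+1$. For $s=3$ this controls all of $\MM(0)$ except the boundary term in $\WW$. For $s=4$ it controls all of $\MM(0)$.
\end{rmk}

For reference we tabulate the bounds. The last entry uses $\WW\le K$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & j=0 & j=1 & j=2 & j=3\\ \hline
\|u_j\|_{3-j} & 1 & 1 & \ep^{-1} & \ep^{-2}\\
\|u_j\|_{4-j} & 1 & \ep^{-1} & \ep^{-2} & \ep^{-3}\\
\|p_j\|_{3-j} & 1 & \ep^{-1} & \ep^{-2} & \ep^{-3}\\
\|p_j\|_{4-j} & \ep^{-1} & \ep^{-2} & \ep^{-3} & \ep^{-3}
\end{array}
\end{equation}
If $g$ is one of $\rho$, $\rho^{-1}$, $b$, the chain rule gives
\begin{equation}\label{g}
\begin{gathered}
\|g-1\|_3\lesssim\ep^2,\qquad \|\nabla g\|_3+\|D_tg\|_2\lesssim\ep,\\
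\|D_t^2g\|_1\lesssim1,\qquad \|D_t^3g\|_1\lesssim\ep^{-1},\qquad \|D_t^4g\|_0\lesssim\ep^{-2}.
\end{gathered}
\end{equation}
Iterating the commutator $[D_t,\p_i]$, we find for $f=u$ or $f=p$
\begin{equation}\label{comm}
D_t^k\p_if=\p_if_k-\sum_{j+l=k-1}\binom{k}{j+1}\p_iu_j\cdot\nabla f_l+O_{H^{4-k}}(\ep^{2-k}),\qquad 1\le k\le4.
\end{equation}
Indeed, the omitted terms are products $\nabla u_{j_1}\cdots\nabla u_{j_r}\nabla f_l$ with $r\ge2$ and $l+\sum j_i=k-r$, and $\ep^j\nabla u_j$ and $\ep^j\nabla p_j$ are bounded in $H^{2-j}$. In particular, for $j\le3$, $D_t^j\nabla p$ obeys the same bounds as $\nabla p_j$. Applying $D_t^3$ to $u_1=-\rho^{-1}\nabla p$ and using \eqref{table}--\eqref{comm}, we obtain
\begin{equation}\label{u4}
\|u_4+\rho^{-1}\nabla p_3\|_0\lesssim\ep^{-2},\qquad \|u_4+\rho^{-1}\nabla p_3\|_1\lesssim\ep^{-3}.
\end{equation}

\subsection{The boundary condition}

The matrix $S$ is symmetric, $Sn=0$ and $H=\tr S$. We recall the standard identities
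\begin{equation}\label{geom}
\begin{gathered}
n^a\delta_a=0,\qquad \int_{\Gamma_t}\delta_af=\int_{\Gamma_t}Hn^af,\\
[\delta_a,\delta_c]=(n^aS_{cl}-n^cS_{al})\delta_l,\qquad \Delta_\Gamma n=\delta H-|S|^2n.
\end{gathered}
\end{equation}
We also recall that $n_1=-n^i\delta u^i$, so that $\bn{n_1}{2.5}\lesssim1$ and $\bn{n_2}{1.5}\lesssim\ep^{-1}$.

Parametrize $\Gamma_t$ by $\eta|_\Gamma\in H^{3.5}$. This changes the $H^s$ norms, $-1\le s\le3$, by bounded factors, and turns $D_t$ into $\p_t$. Write $H=\HH(\eta)$, where $\HH(\eta)$ is linear in $\cp^2\eta$ with coefficients smooth in $\cp\eta$. The first variation of the mean curvature is
\begin{equation}\label{var}
\HH'(\xi)=\JJ(n\cdot\xi)+\xi\cdot\delta H,\qquad \JJ=-\Delta_\Gamma-|S|^2.
\end{equation}
The metric and its time derivative are bounded in $H^{2.5}$, and $|S|^2$ and its time derivative are bounded in $H^{1.5}$. Hence $\JJ$ and $\dot\JJ=[D_t,\JJ]$ are bounded from $H^1(\Gamma_t)$ to $H^{-1}(\Gamma_t)$.

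\begin{lem}\label{lem:H}
For $k=1,2,3$ we have $\bn{D_t^kH}{2.5-k}\lesssim\ep^{1-k}$. For $k=3,4,5$,
\begin{equation}\label{DkH}
D_t^kH=\JJ(n\cdot u_{k-1}+k\,n_1\cdot u_{k-2})+k\dot\JJ(n\cdot u_{k-2})+u_{k-1}\cdot\delta H+k\,u_{k-2}\cdot D_t\delta H+\mathcal R_k,
\end{equation}
where $\bn{D_t\delta H}{1/2}\lesssim1$, and $\mathcal R_3,\mathcal R_4,\mathcal R_5$ are respectively $O(1)$, $O(\ep^{-1})$, $O(\ep^{-3})$ in $H^{-1}(\Gamma_t)$.
\end{lem}

\begin{proof}
By the chain rule, $D_t^kH$ is a sum of terms $\HH^{(r)}(u_{j_1},\dots,u_{j_r})$ with $\sum j_i=k-r$. Each of these is a sum of products of a smooth function of $\cp\eta$ with $\cp\eta\,\cp u_{j_1}\cdots\cp u_{j_r}$, in which one factor is differentiated once more. Since $\bn{u_j}{3.5-j}\lesssim\ep^{-j}$, this proves the first assertion, and also the bound for $D_t\delta H$.

For $k\ge3$ the chain rule reads $D_t^kH=\HH'(u_{k-1})+k\HH''(u,u_{k-2})+\mathcal R_k$. Differentiating \eqref{var} in time with $\xi$ fixed gives
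\[
\HH''(u,\xi)=\JJ(n_1\cdot\xi)+\dot\JJ(n\cdot\xi)+\xi\cdot D_t\delta H,
\]
and \eqref{DkH} follows. The term $\mathcal R_3$ involves only $u$. The worst term of $\mathcal R_4$ is $\HH''(u_1,u_1)$, which is bounded by $\bn{u_1}{1.5}\bn{u_1}{2.5}\lesssim\ep^{-1}$. The worst term of $\mathcal R_5$ is $\HH''(u_1,u_2)$, which is bounded by $\bn{u_1}{2.5}\bn{u_2}{1.5}\lesssim\ep^{-3}$.
\end{proof}

\subsection{The tangential vector fields}

We write $\nabla Z$ for the matrix with entries $(\nabla Z)^{ik}=\p_kZ^i$, and identify $Z$ with the operator $Z\cdot\nabla$.

\begin{lem}\label{lem:Z}
There are vector fields $Z_1,Z_2,Z_3$ on $\DD_t$ with the following properties, where $A_a=\nabla Z_a$.
\begin{enumerate}
\item $\|Z_a\|_4+\|D_tZ_a\|_3\lesssim1$, and $(Z_1,Z_2,Z_3)$ differs from $(e_1,e_2,0)$ by $o(1)$ in $H^3$.
\item On $\Gamma_t$ we have $Z_a=\delta_a$ and $A_a^Tn=-\delta_an$.
\item $\big|\sum_a(A_a+A_a^T)Z_a^i\big|\lesssim\ds$ in $\DD_t$, for $i=1,2,3$.
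\end{enumerate}
\end{lem}

\begin{proof}
On $\Gamma_t$ we prescribe
\begin{equation}\label{jet}
Z_a=e_a-n^an,\qquad \p_kZ_a^i=-n^aS_{ik}+S_{ai}n^k-S_{ak}n^i.
\end{equation}
The tangential part of the second condition is the derivative of the first. So \eqref{jet} amounts to prescribing $Z_a\circ X$ and $\p_{y_3}(Z_a\circ X)$ on $\Gamma$. These data are bounded in $H^4\times H^3$, and their time derivatives in $H^{2.5}\times H^{1.5}$. At $t=0$ they are the data of $(e_1,e_2,0)$. We extend the difference by a fixed linear right inverse of the trace map, bounded from $H^{s-1/2}\times H^{s-3/2}$ to $H^s(\Omega)$ for $s=3,4$. This gives part 1, and part 2 is contained in \eqref{jet}.

On $\Gamma_t$ we have $A_a+A_a^T=-2n^aS$ and $\sum_an^aZ_a=0$. The expression in part 3 therefore vanishes on $\Gamma_t$. It is bounded in $H^3\subset C^1$, so part 3 follows.
\end{proof}

For $I=(a_1,\dots,a_4)\in\{1,2,3\}^4$, put $Z^I=Z_{a_1}\cdots Z_{a_4}$, and let $I_j$ be $I$ with its $j$th entry deleted. We use the same notation for the $\delta_a$ and for words $J$ of length three. Since $Z_a$ is tangent to $\Gamma_t$,
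\begin{equation}\label{parts}
\Big|\int_{\DD_t}f\,Z_ah\Big|\lesssim\|f\|_1\|h\|_0.
\end{equation}

\begin{lem}\label{lem:bih}
With an absolute constant $C$, we have $\|f\|_4\le C\big(\sum_I\|Z^If\|_0+\|\Delta^2f\|_0+\|f\|_0\big)$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:Z}, it suffices to prove this on $\Omega$ with $\cp^4$ in place of $Z^I$, since the error is $o(1)\|f\|_4$. Expand $f$ in a Fourier series in $y'$, with frequency $\zeta$, and let $\lambda=1+|\zeta|$. In $L^2(0,1)$ we have
\[
\lambda^{4-j}\|\p_3^j\hat f\|\le\vartheta\|\p_3^4\hat f\|+C_\vartheta\lambda^4\|\hat f\|\qquad (j\le3,\ \vartheta>0).
\]
Insert this in $\p_3^4\hat f=\widehat{\Delta^2f}+2|\zeta|^2\p_3^2\hat f-|\zeta|^4\hat f$, take $\vartheta$ small, and sum the squares over $\zeta$.
\end{proof}

\subsection{The wave equations}

Applying $D_t$ to the second equation of \eqref{E} gives
\begin{equation}\label{wave}
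\ep^2D_t(bp_1)=\di(\rho^{-1}\nabla p)+\tr(\nabla u)^2.
\end{equation}

\begin{lem}\label{lem:wave}
Let $P_j=\ep^jp_j$. Then
\begin{equation}\label{chain}
\|\Delta P_0-P_2+\tr(\nabla u)^2\|_2+\|\Delta P_1-P_3\|_1+\|\Delta P_2-P_4\|_0\lesssim\ep.
\end{equation}
Moreover,
\begin{equation}\label{interior}
\|\Delta^2p\|_0\lesssim1,\qquad\|\nabla\Delta\di u\|_0\lesssim\ep,\qquad\|\ds\,\nabla^4p\|_0\lesssim1.
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{wave} by $\rho$, we get
\[
\Delta P_0-P_2+\tr(\nabla u)^2=\ep^2\big(g_1\,pP_2+g_2\,p\tr(\nabla u)^2+g_3P_1^2+g_4|\nabla p|^2\big),
\]
where the $g_i$ are smooth functions of $\ep^2p$. The norm $\sum_{j\le2}\|(\ep D_t)^jf\|_{2-j}$ is submultiplicative up to a constant. By Lemma \ref{lem:time}, the functions $g_i$, $p$, $\ep P_2$, $\nabla u$, $P_1$ and $\nabla p$ are bounded in it. Hence the right side is $O(\ep)$ in this norm.

Now apply $\ep D_t$ and $(\ep D_t)^2$. The extra terms on the left are $\ep^j\big([D_t^j,\Delta]p+D_t^j\tr(\nabla u)^2\big)$, where $[D_t,\Delta]=-2\p_iu\cdot\nabla\p_i-\Delta u\cdot\nabla$. By \eqref{table}, the expression in parentheses is $O_{H^1}(1)$ for $j=1$ and $O_{L^2}(\ep^{-1})$ for $j=2$. This proves \eqref{chain}.

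Since $\|P_3\|_1+\|P_4\|_0\lesssim1$, we deduce $\|\Delta P_1\|_1+\|\Delta P_2\|_0+\|\Delta^2p\|_0\lesssim1$. The second bound in \eqref{interior} follows from $\di u=-\ep bP_1=-\ep P_1+O_{H^3}(\ep^2)$.

For the third we use $\Delta(\ds f)=\ds\Delta f+2\nabla\ds\cdot\nabla f+f\Delta\ds$, together with \eqref{Dir} and $\ds f|_{\Gamma_t}=0$. Taking $f=P_2$, which is bounded in $H^1$, gives $\|\ds P_2\|_2\lesssim1$. Thus $\|\ds\Delta p\|_2\lesssim1$ by \eqref{chain}. Taking $f=p$, which is bounded in $H^3$, then gives $\|\ds p\|_4\lesssim1$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{The energy identity}

If $\rho D_tV+\nabla Q=F$ and $\ep^2bD_tQ+\di V=G$ in $\DD_t$, then
\begin{equation}\label{id}
\frac{d}{dt}\frac12\int_{\DD_t}\big(\rho|V|^2+\ep^2bQ^2\big)+\int_{\Gamma_t}Q\,V\cdot n=\int_{\DD_t}(F\cdot V+GQ)+O\big(\|\ep Q\|_0^2\big).
\end{equation}
In both applications below, $V$ and $\ep Q$ are bounded in $L^2$. Terms $O_{L^2}(1)$ in $F$ and terms $O_{L^2}(\ep)$ in $G$ therefore contribute $O(1)$.

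\subsection{Four material derivatives}

\begin{prop}\label{prop:time}
$\WW\le C_0+o(1)$.
\end{prop}

\begin{proof}
We take
\[
V=\ep^3(u_4-5u_3\cdot\nabla u),\qquad Q=\ep^3p_4,\qquad \Psi=\ep^3(n\cdot u_3+4n_1\cdot u_2).
\]
By \eqref{table}, \eqref{u4} and the inequality $\bn{f}{0}^2\lesssim\|f\|_0\|f\|_1$,
\begin{equation}\label{close}
V=-\ep^3\nabla p_3+O_{L^2}(\ep),\qquad \Psi=\ep^3n\cdot u_3+O_{H^1(\Gamma_t)}(\ep),\qquad \ep^3\bn{u_3}{0}\lesssim\ep^{1/2}.
\end{equation}

\emph{The interior terms.} Apply $D_t^4$ to $u_1=-\rho^{-1}\nabla p$ and use \eqref{comm}. By \eqref{table}, the products
\[
\nabla u\nabla p_3,\qquad\nabla u_1\nabla p_2,\qquad\nabla u_2\nabla p_1,\qquad\nabla u_3\nabla p
\]
are $O_{L^2}(\ep^{-3})$; for the middle two we put both factors in $H^1$. The terms $D_t^j(\rho^{-1})D_t^{4-j}\nabla p$, $j\ge1$, obey the same bound by \eqref{g}. So does $D_t(u_3\cdot\nabla u)$. Hence $F=O_{L^2}(1)$.

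Next, \eqref{comm} gives
\[
D_t^4\di u=\di u_4-5\p_iu^l\p_lu_3^i+O_{L^2}(\ep^{-2})=\ep^{-3}\di V+O_{L^2}(\ep^{-2}),
\]
because $\nabla u_1\nabla u_2$ and $u_3\cdot\nabla\di u$ are $O_{L^2}(\ep^{-2})$. By \eqref{g}, $D_t^4(\ep^2bp_1)=\ep^2bp_5+O_{L^2}(\ep^{-1})$. Hence $G=O_{L^2}(\ep)$.

\emph{The boundary term.} For any vector $\xi$ we have $n\cdot(\xi\cdot\nabla u)=-n_1\cdot\xi+(n\cdot\xi)(n\cdot\p_nu)$. Therefore
\begin{equation}\label{Vn}
V\cdot n-D_t\Psi=-5\ep^3(n\cdot u_3)(n\cdot\p_nu)-4\ep^3n_2\cdot u_2=O_{H^1(\Gamma_t)}(1).
\end{equation}
Define $r$ on $\Gamma_t$ by $Q=\sigma\ep^3D_t^4H=\sigma(\JJ\Psi+r)$. Formula \eqref{DkH}, with $k=4$ and with $k=5$, gives
\begin{align*}
r&=\ep^3\big(4\dot\JJ(n\cdot u_2)+u_3\cdot\delta H+4u_2\cdot D_t\delta H+\mathcal R_4\big),\\
D_tr&=\ep^3D_t^5H-\JJ D_t\Psi-\dot\JJ\Psi\\
&=\dot\JJ(5\ep^3n\cdot u_3-\Psi)+\ep^3\big(-4\JJ(n_2\cdot u_2)+u_4\cdot\delta H+5u_3\cdot D_t\delta H+\mathcal R_5\big).
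\end{align*}
Only the term $u_4\cdot\delta H$ is not covered by \eqref{table}, \eqref{close} and Lemma \ref{lem:H}. The vector $\delta H$ is tangential and bounded in $H^2$. By \eqref{u4}, the tangential part of $u_4$ is $-\rho^{-1}\delta p_3+O_{H^{1/2}}(\ep^{-3})$, and $\bn{\delta p_3}{-1/2}\lesssim\|p_3\|_1\lesssim\ep^{-3}$. Thus
\[
\bn{r}{-1}\lesssim\ep^{1/2},\qquad \bn{D_tr}{-1}\lesssim1,\qquad \bn{Q}{-1}\lesssim1.
\]
Using \eqref{Vn} and the symmetry of $\JJ$, we conclude that
\[
\int_{\Gamma_t}Q\,V\cdot n=\sigma\int_{\Gamma_t}(\JJ\Psi+r)D_t\Psi+O(1)=\sigma\frac{d}{dt}\int_{\Gamma_t}\Big(\frac12\Psi\JJ\Psi+r\Psi\Big)+O(1).
\]
The last $O(1)$ includes the derivative of the surface measure, which contributes a factor $\delta_au^a$, bounded in $H^{2.5}$.

By \eqref{id}, the quantity $\frac12\int_{\DD_t}(\rho|V|^2+\ep^2bQ^2)+\sigma\int_{\Gamma_t}(\frac12\Psi\JJ\Psi+r\Psi)$ has derivative $O(1)$. By \eqref{close}, it equals
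\[
\tfrac12\|\ep^3\nabla p_3\|_0^2+\tfrac12\|\ep^4p_4\|_0^2+\tfrac\sigma2\bn{\ep^3\delta(n\cdot u_3)}{0}^2+o(1).
\]
Integration in time and the last bound in \eqref{close} complete the proof.
\end{proof}

\subsection{Four tangential derivatives}

\begin{prop}\label{prop:tan}
$\sum_I\big(\|Z^Iu\|_0+\ep\|Z^Ip\|_0\big)+\bn{\psi}{5}\le C_0+o(1)$.
\end{prop}

\begin{proof}
Let $\xi_I=Z^Ix$, so that $\xi_I\cdot\nabla$ is the first order part of $Z^I$. We apply \eqref{id} to
\[
V_I=Z^Iu-\sum_{j=1}^4A_{a_j}Z^{I_j}u-\xi_I\cdot\nabla u,\qquad Q_I=Z^Ip,
\]
and sum over $I$. Consider a product of derivatives of $u$ and the $Z_a$, with at most five derivatives in all and at most three on each factor. Any such product is $O_{H^1}(1)$. In particular,
\begin{equation}\label{VI}
V_I=Z_{a_j}Z^{I_j}u+O_{H^1}(1)\qquad\text{for each }j.
\end{equation}
Also, $[D_t,Z_a]$ is a vector field bounded in $H^3$, so $\|[D_t,Z^I]f\|_0\lesssim\|f\|_4$.

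\emph{The continuity equation.} Keeping only the terms with four derivatives on one factor, we find
\[
\di Z^Iu-Z^I\di u=\sum_jA_{a_j}^{ik}\p_iZ^{I_j}u^k+\p_k\xi_I^i\,\p_iu^k+O_{H^1}(1).
\]
Up to $O_{H^1}(1)$, this is the divergence of the terms subtracted in $V_I$. Hence $\di V_I=Z^I\di u+O_{H^1}(1)$. By \eqref{table} and \eqref{g},
\[
Z^I(\ep^2bp_1)-\ep^2bD_tQ_I=\ep^2b[Z^I,D_t]p+\ep^2[Z^I,b]p_1=O_{L^2}(\ep).
\]
Thus $G_I=O_{L^2}(\ep)+O_{H^1}(1)$. For the second part we use \eqref{parts} and $\|p\|_3\lesssim1$. We obtain $\int G_IQ_I=O(1)$.

\emph{The momentum equation.} We have $\|[Z^I,\rho]u_1\|_0\lesssim\|\nabla\rho\|_3\|u_1\|_3\lesssim1$. Since $\|p\|_3\lesssim1$, it follows that, modulo $O_{L^2}(1)$,
\[
\rho D_tZ^Iu\equiv-Z^I\nabla p\equiv-\nabla Q_I+\sum_jA_{a_j}^TZ^{I_j}\nabla p.
\]
Likewise $\rho D_t(A_{a_j}Z^{I_j}u)\equiv-A_{a_j}Z^{I_j}\nabla p$. Finally $D_t(\xi_I\cdot\nabla u)\equiv0$, because $D_t\xi_I$ is bounded in $L^2$, while $\xi_I$ and $D_t\nabla u$ are bounded in $H^1$. So
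\[
F_I=\sum_j(A_{a_j}+A_{a_j}^T)Z^{I_j}\nabla p+O_{L^2}(1).
\]
Pair the $j$th term with $V_I$, written as in \eqref{VI}. The remainder in \eqref{VI} contributes $O(1)$ by \eqref{parts}. In the main term, sum first over $a=a_j$ with $J=I_j$ fixed. Part 3 of Lemma \ref{lem:Z} and \eqref{interior} give
\[
\Big|\int_{\DD_t}\Big(\sum_a(A_a+A_a^T)Z_a^i\Big)Z^J\nabla p\cdot\p_iZ^Ju\Big|\lesssim\|\ds\,Z^J\nabla p\|_0\,\|u\|_4\lesssim1.
\]
Hence $\sum_I\int F_I\cdot V_I=O(1)$.

\emph{The boundary term.} Let $w=n\cdot u$. On $\Gamma_t$, the function $Q_I=\sigma\delta^IH$ is bounded in $H^{-1}$, and $\xi_I$ is bounded in $H^1$. Part 2 of Lemma \ref{lem:Z} and the Leibniz rule give
\[
V_I\cdot n=n\cdot\delta^Iu+\sum_j\delta_{a_j}n\cdot\delta^{I_j}u+O_{H^1}(1)=\delta^Iw-u\cdot\delta^In+O_{H^1}(1).
\]
Write $I=(a,J)$ and integrate $\delta_a$ by parts, using \eqref{geom}:
\begin{equation}\label{bdry}
\sum_I\int_{\Gamma_t}Q_I\,V_I\cdot n=-\sigma\sum_J\int_{\Gamma_t}\delta^JH\,\big(\Delta_\Gamma\delta^Jw-u\cdot\Delta_\Gamma\delta^Jn\big)+O(1).
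\end{equation}
By \eqref{geom} and $\bn{n}{4}\lesssim1$, we have $\Delta_\Gamma\delta^Jn=\delta(\delta^JH)+O_{L^2}(1)$. The term containing $n$ is therefore $\frac\sigma2\int u\cdot\delta|\delta^JH|^2+O(1)=O(1)$.

For the term containing $w$, \eqref{geom} shows that $[\delta_a,\Delta_\Gamma]-2n^aS_{cl}\delta_c\delta_l$ has order one, with coefficients bounded in $H^2$. Hence, for $J=(a_1,a_2,a_3)$,
\[
[\delta^J,\Delta_\Gamma]w=2\sum_jn^{a_j}S_{cl}\delta_c\delta_l\delta^{J_j}w+O_{L^2}(1).
\]
The factor $S_{cl}\delta_c\delta_l\delta^{J_j}w$ is bounded in $H^{-1}$ and does not depend on $a_j$. Since $n^a\delta_a=0$, the sum $\sum_{a_j}n^{a_j}\delta^JH$ contains only two derivatives of $H$, and is bounded in $H^1$. So we may replace $\Delta_\Gamma\delta^Jw$ by $\delta^J\Delta_\Gamma w$ in \eqref{bdry}.

Let $D^\perp=D_t-u\cdot\delta$ be the normal time derivative. By \eqref{var}, $D^\perp H=\JJ w=-\Delta_\Gamma w+O_{H^3}(1)$. The commutator $[D^\perp,\delta_a]$ is a tangent vector field bounded in $H^{2.5}$, so $[D^\perp,\delta^J]H=O_{L^2}(1)$. Since $\frac{d}{dt}\int_{\Gamma_t}f=\int_{\Gamma_t}(D^\perp f+Hwf)$, the right side of \eqref{bdry} equals $\frac\sigma2\frac{d}{dt}\sum_J\int|\delta^JH|^2+O(1)$.

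\emph{Conclusion.} We have shown that
\[
\frac{d}{dt}\Big(\sum_I\int_{\DD_t}\big(\rho|V_I|^2+\ep^2bQ_I^2\big)+\sigma\sum_J\int_{\Gamma_t}|\delta^JH|^2\Big)=O(1),
\]
so the expression in parentheses is at most $C_0+o(1)$. By part 1 of Lemma \ref{lem:Z}, $\|V_I-Z^Iu\|_0=o(1)$. By part 1 of Lemma \ref{lem:basic}, for $J\in\{1,2\}^3$ we have $\delta^JH=\mp\cp^J\overline\Delta\psi^\pm+o(1)$ in $L^2$, and $\bn{\psi}{0}=o(1)$. The proposition follows.
\end{proof}

\section{Closing the estimate}\label{sec:close}

\subsection{Bounds for $u$ and $p$}

The boundary values of $P_0,\dots,P_3$ are small. Indeed, \eqref{BC} and Lemmas \ref{lem:basic} and \ref{lem:H} give
\[
\bn{P_0}{2.5}=o(1),\qquad \bn{P_j}{2.5-j}\lesssim\ep\quad(j=1,2,3).
\]
Proposition \ref{prop:time} and the first inequality in \eqref{Dir} yield $\|P_4\|_0+\|P_3\|_1\le C_0+o(1)$. Now apply the second inequality in \eqref{Dir} to the three equations in \eqref{chain}, from last to first. For the first equation we use $\|\tr(\nabla u)^2\|_1\le C\|u\|_3^2\le C_0+o(1)$. We obtain
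\[
\|P_2\|_1+\|P_1\|_2+\|P_0\|_3\le C_0+o(1).
\]
Since $\di u=-\ep bP_1$, this gives
\begin{equation}\label{low}
\|p\|_3+\ep^{-1}\|\di u\|_2\le C_0+o(1).
\end{equation}

By \eqref{interior}, $\ep\|\Delta^2p\|_0=o(1)$. Also $\Delta^2u=\nabla\Delta\di u-\Delta\curl\curl u$, so \eqref{interior} and Lemma \ref{lem:basic} give $\|\Delta^2u\|_0\le C_0+o(1)$. Lemma \ref{lem:bih} and Proposition \ref{prop:tan} now yield
\begin{equation}\label{high}
\|u\|_4+\ep\|p\|_4\le C_0+o(1).
\end{equation}

\subsection{The continuity argument, proof of Theorem \ref{thm:est}}\label{sec:cont}

By Propositions \ref{prop:time} and \ref{prop:tan} and by \eqref{low}--\eqref{high}, the assumption \eqref{boot} implies
\[
\MM\le C_0+C(K)(T+\ep)^\theta,\qquad |\psi^\pm|\le C(K)T,
\]
where $C_0\ge m$ does not depend on $K$. Take $K=C_0+2$. Then choose $T$ and $\ep_0$ so small that these bounds give $\MM\le C_0+1$ and $|\psi^\pm|\le\frac18$. By continuity, \eqref{boot} holds on all of $[0,T']$. Composing the bounds of Lemma \ref{lem:time} with $\eta$ gives \eqref{Lag}. \qed

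\subsection{Passing to the incompressible limit, proof of Theorem \ref{thm:limit}}

From now on $K$ is fixed. We first record the additional regularity of the normal components.

\begin{lem}\label{lem:normal}
We have $\ep^2\bn{n\cdot u}{4}+\ep^3\bn{n\cdot u_1}{3.5}+\ep^3\bn{n\cdot u_2}{2.5}\lesssim1$. Moreover, $\bn{\psi}{5.5}+\bn{n\cdot u}{4.5}\le C(\ep)$.
\end{lem}

\begin{proof}
For $j=0,1,2$, the expansion in the proof of Lemma \ref{lem:H} gives
\[
\JJ(n\cdot u_j)=\sigma^{-1}p_{j+1}-u_j\cdot\delta H+O_{H^{2.5-j}}(\ep^{-1}),
\]
with no remainder if $j=0$. The first assertion follows from \eqref{table} and elliptic regularity for $\Delta_\Gamma$ in the coordinates $x'$, in which the metric is bounded in $H^4$. For fixed $\ep$, $H=p/\sigma$ is bounded in $H^{3.5}$. Hence $\psi$ is bounded in $H^{5.5}$, and the right side for $j=0$ is bounded in $H^{2.5}$.
\end{proof}

\paragraph{Proof of part 1.}
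Suppose that the solution cannot be continued beyond some $T_*\le T$. By Theorem \ref{thm:est}, Lemmas \ref{lem:time} and \ref{lem:normal} and the Leibniz rule, \eqref{CHS} is at most $C(\ep)$ on $[0,T_*)$. The functions $u\circ X$, $p\circ X$ and $\psi$ are Lipschitz in time with values in $L^2$. As $t\uparrow T_*$ they therefore converge, weakly in the norms that we have bounded and strongly in all lower norms. The limits are compatible and satisfy the other hypotheses of (LE). Restarting at $T_*$ gives a contradiction.

\paragraph{Proof of part 2.}
We use the relative energy method \cite{Dafermos}. Shrink $T$ so that $|\tilde\psi^\pm|\le\frac14$. Extend $\fu$ and $\fp$ across the boundary by a fixed extension operator in flattened coordinates, so that $\fu$, $\p_t\fu$, $\fp$ are bounded in $H^4$, $H^2$, $H^3$. The functions
\[
\mathfrak f=\p_t\fu+\fu\cdot\nabla\fu+\nabla\fp\in H^2\subset C^{1/2}\qquad\text{and}\qquad\di\fu\in C^1
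\]
vanish in the incompressible domain. Put $V=u-\fu$ and $Q=p-\fp$ on $\DD_t$, and $\Psi=\psi-\tilde\psi$. Integrating across the gap between the two domains gives
\[
\|\mathfrak f\|_0^2+\|\di\fu\|_0^2+\|\di\fu\|_{L^1(\DD_t)}\lesssim\bn{\Psi}{0}^2.
\]
Let $Y=\ep+\|V\|_0^2+\bn{\Psi}{1}^2$. We have
\[
\rho D_tV+\nabla Q=-\rho V\cdot\nabla\fu-\rho\mathfrak f+(\rho-1)\nabla\fp.
\]
Since $Q$ is bounded in $L^\infty$ and $\|\di u\|_0\lesssim\ep$, it follows that
\[
\frac{d}{dt}\frac12\int_{\DD_t}\rho|V|^2+\int_{\Gamma_t}Q\,V\cdot n=O(Y),\qquad \bn{V\cdot n}{-1/2}^2\lesssim\|V\|_0^2+\|\di V\|_0^2\lesssim Y.
\]

Consider the upper surface; the lower one is treated in the same way. There $n\,dS=N\,dx'$ with $N=(-\cp\psi,1)$. Subtracting the two sets of boundary conditions gives
\[
V\cdot N=\p_t\Psi+c_1\cdot\cp\Psi+c_2\Psi,\qquad Q=-\sigma\,\cp\cdot(\mathsf K\cp\Psi)-c_3\Psi.
\]
Here $c_1$ and $c_2$ are uniformly Lipschitz in $x'$, and $c_3=\int_0^1\p_3\fp(x',1+\tilde\psi+s\Psi)\,ds$ is bounded in $H^{3/2}$. The matrix $\mathsf K$ is the mean of the Hessian of $\sqrt{1+|z|^2}$ over the segment from $\cp\tilde\psi$ to $\cp\psi$. It is symmetric, uniformly positive, and uniformly Lipschitz in $(t,x')$. Hence
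\[
\int Q\,V\cdot N\,dx'=\frac\sigma2\frac{d}{dt}\int\mathsf K\cp\Psi\cdot\cp\Psi\,dx'+O(Y),\qquad \frac{d}{dt}\int\Psi^2\,dx'=O(Y).
\]
Gronwall's inequality gives $\sup_{[0,T]}Y\lesssim\ep+\|u(0)-\fv_0\|_0^2$, which tends to zero.

Since $V$ is bounded in $H^4$, it tends to zero uniformly. Since $\fu$ is Lipschitz, the flows converge uniformly, and so $v\to\fv$ uniformly. Interpolation with the $H^4$ bounds gives convergence in $H^s$ for $s<4$. Finally, $\|R-1\|_4\lesssim\ep$ by \eqref{g}. \qed

\section{The initial data}\label{sec:data}

\subsection{Construction, proof of Theorem \ref{thm:data}}

All quantities here are evaluated at $t=0$. We take $u=\fv_0+\ep^2\phi\,e_3$, so that $p_1=-\p_3\phi/b$. On $\Gamma$ we prescribe
\[
\phi=\p_3^2\phi=0,\quad \p_3\phi=\sigma\overline\Delta(n\cdot\fv_0),\quad\p_3^3\phi=h,\qquad p=\p_3p=0,\quad\p_3^2p=k,
\]
with $h$ and $k$ to be chosen. Since $\Gamma$ is flat, $H=0$ and $D_tH=-\overline\Delta(n\cdot\fv_0)$. So the conditions of orders $0$ and $1$ hold.

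On $\Gamma$ we have $u=\fv_0$, $u_1=0$ and $n\cdot u_2=-\p_np_1=0$. By \eqref{var}, $D_t^2H=\HH''(\fv_0,\fv_0)$ and $D_t^3H=\HH'''(\fv_0,\fv_0,\fv_0)$. These are fixed functions in $H^4(\Gamma)$. Equation \eqref{wave} reads on $\Gamma$
\[
\ep^2p_2-\gamma\ep^4p_1^2=k+\tr(\nabla u)^2.
\]
Thus the condition $p_2=\sigma D_t^2H$ determines $k$, and $k$ is bounded in $H^4(\Gamma)$. Applying $D_t$ to \eqref{wave} gives on $\Gamma$
\[
\ep^2p_3=-h-\overline\Delta\p_3\phi+\big(\text{a polynomial in }\ep,\ \nabla u,\ k,\ p_1,\ p_2\big).
\]
Thus the condition $p_3=\sigma D_t^3H$ determines $h$, and $h$ is bounded in $H^2(\Gamma)$.

By the trace theorem there are $\phi$ and $p$, bounded in $H^5(\Omega)$, with these boundary data. Remark \ref{rmk:prepared} with $s=4$ shows that $\MM(0)$ is bounded. \qed

\subsection{The data must be prepared}

\begin{prop}\label{prop:counter}
There are smooth solutions, defined for $0\le t\le c\,\ep^{-1/2}$, whose data $(v,q)(0)$ vanish near $\Gamma$ and tend to zero in every $H^s(\Omega)$, but for which $\NN(0)\to\infty$ as $\ep\to0$.
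\end{prop}

\begin{proof}
Take $q(0)=0$ and $v(0)=\ep^{1/2}f(y_3)e_3$, with $0\ne f\in C_c^\infty(0,1)$. The energy $E$ contains a term comparable to $\ep^2\|q_t\|_0^2$, and initially this equals $\ep^{-1}\|f'\|_0^2$.

The lifespan follows from the classical computation of Lax \cite{Lax}. The flow is one-dimensional:
\[
v_t+q_y=0,\qquad q_t+\lambda^2v_y=0,\qquad \lambda=\ep^{-1}R^{(\gamma+1)/2},\qquad q|_{y=0,1}=0.
\]
The Riemann invariants $z_\pm=v\pm\int_0^qdq/\lambda$ are constant along characteristics and equal at the endpoints, so $R$ stays close to $1$. The quantities $\alpha_\pm=(\ep\lambda)^{1/2}\p_yz_\pm$ satisfy
\[
(\p_t\pm\lambda\p_y)\alpha_\pm=-\tfrac14(\gamma+1)R\,(\ep\lambda)^{-1/2}\alpha_\pm^2,
\]
with $\alpha_+=-\alpha_-$ at the endpoints. The coefficient is bounded uniformly in $\ep$, and $\alpha_\pm(0)=O(\ep^{1/2})$. So the solution stays smooth for a time $c\,\ep^{-1/2}$.
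\end{proof}

\appendix

\section{The energy of Disconzi and Luo, proof of Corollary \ref{cor:DL}}\label{app}

This appendix is needed only for the comparison with \cite{DL}. In it, $\cp$ acts in Lagrangian coordinates. The energy $E$ of \cite[Definition 3.1]{DL} is comparable to the sum of the squares of
\begin{align}
&\|\mathfrak Dv\|_0+\ep\|\mathfrak Dq\|_0+\bn{n\cdot\cp\mathfrak D\eta}{0},\label{Ea}\\
&\ep^2\|\mathfrak Lq_t\|_0+\ep\|\nabla\mathfrak Lq\|_0+\ep\bn{n\cdot\cp\mathfrak Lv}{0},\label{Eb}
\end{align}
where
\begin{gather*}
\mathfrak D\in\{\cp,\ \p_t,\ \cp^2,\ \cp\p_t,\ \ep\p_t^2,\ \cp^2\p_t,\ \ep\cp\p_t^2,\ \ep^2\p_t^3,\ \ep^2\cp^3\p_t,\ \ep^2\cp^2\p_t^2,\ \ep^3\cp\p_t^3,\ \ep^4\p_t^4\},\\
\mathfrak L\in\{1,\ \p_t,\ \p_t^2,\ \ep^2\p_t^3,\ \ep\cp\p_t^2,\ \cp^2\p_t\}.
\end{gather*}
We define $E^\flat$ by multiplying the last two operators $\mathfrak L$ by $\ep$, and by replacing the term $\ep^2\bn{n\cdot\cp^4v}{0}$ in \eqref{Ea} with $\ep^2\bn{n\cdot u}{4}$. (The former involves the trace of $\cp^4\eta$, which an $H^4(\Omega)$ bound does not provide.)

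\paragraph{The initial norm.}
The quantity $\WW(0)$ is controlled by \eqref{Eb} with $\mathfrak L=\ep^2\p_t^3$, together with $\ep^3\|v_{ttt}\|_1$. We have $\di u=-\ep^2bp_1$, and $\ep\|p_1\|_0$ occurs in \eqref{Ea}. Moreover,
\[
\nabla p_1=-\rho u_2+\rho(\di u)u_1+(\nabla u)^T\nabla p,
\]
so $\ep\|\nabla p_1\|_1$ is controlled by $\ep\|v_{tt}\|_1$. The other terms of $\MM(0)$ are bounded by assumption. Hence $\MM(0)\le C(m)$, and Theorem \ref{thm:est} applies.

\paragraph{All terms but one.}
The eleven Sobolev norms in $\NN$ are bounded by \eqref{Lag} and the chain rule for $R=(1+\gamma\ep^2q)^{1/\gamma}$. Leave aside the case $\mathfrak L=\p_t^2$ for the moment. The other terms of $E^\flat$ are bounded by \eqref{Lag}, the trace theorem and $\WW\le M$, except for
\[
\ep^2\bn{n\cdot u}{4},\qquad\ep^2\bn{n\cdot\cp^3v_t}{0},\qquad\ep^3\bn{n\cdot\cp^2v_{tt}}{0}.
\]
These three are bounded by Lemma \ref{lem:normal} and the Leibniz rule. For the second, we first interpolate with $\bn{n\cdot u_1}{2.5}\lesssim\ep^{-1}$ to get $\bn{n\cdot u_1}{3}\lesssim\ep^{-2}$.

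\paragraph{The case $\mathfrak L=\p_t^2$.}
It remains to bound
\[
\WW'=1+\ep\|\nabla p_2\|_0+\ep^2\|p_3\|_0+\ep\bn{n\cdot u_2}{1},
\]
which is initially controlled by $\NN(0)$. We repeat the proof of Proposition \ref{prop:time} with
\[
V=\ep(u_3-4u_2\cdot\nabla u),\qquad Q=\ep p_3,\qquad\Psi=\ep(n\cdot u_2+3n_1\cdot u_1).
\]
By \eqref{table}--\eqref{comm}, $u_3+\rho^{-1}\nabla p_2=O_{H^1}(\ep^{-1})$. By \eqref{Dir} and Lemma \ref{lem:H}, $\ep\|p_2\|_1\lesssim\WW'$.

The terms of $F$ are $\ep\nabla u\nabla p_2$, $\ep u_3\cdot\nabla u$, and terms that are $O_{L^2}(1)$. Hence $F=O_{L^2}(\WW')$. The terms of $G/\ep$ are
\[
\nabla u_1\nabla u_1,\qquad(\nabla u)^2\nabla u_1,\qquad(\nabla u)^4,\qquad u_2\cdot\nabla\di u,\qquad\ep^2(D_t^jb)\,p_{4-j}\quad(1\le j\le3),
\]
and all are $O_{L^2}(1)$. On the boundary,
\[
V\cdot n-D_t\Psi=-4\ep(n\cdot u_2)(n\cdot\p_nu)-3\ep\,n_2\cdot u_1=O_{H^1}(\WW').
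\]
Write $Q=\sigma(\JJ\Psi+r)$. Formula \eqref{DkH} with $k=3,4$ gives $\bn{r}{-1}\lesssim1$ and $\bn{D_tr}{-1}\lesssim\WW'$. Here the tangential part of $u_3$ is treated as that of $u_4$ was before.

Since $\bn{\Psi}{0}\lesssim1$, the resulting energy, increased by a large constant, is comparable to $(\WW')^2$. Its derivative is $O((\WW')^2)$, so Gronwall's inequality bounds $\WW'$. \qed

\end{document}
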